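\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\MZ}{\mathbb{Z}}
\newcommand{\MQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\SSP}{\mathbf{SSP}}
\newcommand{\ZOE}{\mathbf{ZOE}}
\newcommand{\KP}{\mathbf{KP}}
\newcommand{\BKP}{\mathbf{BKP}}
\newcommand{\SMP}{\mathbf{SMP}}
\newcommand{\BSMP}{\mathbf{BSMP}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aff}{Aff}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Subset sum problem in solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the subset sum problem is $\NP$-hard in every finitely generated
virtually solvable group that is not virtually nilpotent, and that so are the
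knapsack and submonoid membership problems. This settles a conjecture and a
question of Nikolaev and Ushakov, who treated subset sum in polycyclic groups.
We also show that the theorem does not extend to elementary amenable groups
unless $\PP=\NP$: if $\PP\ne\NP$, then some such group has polynomial time word
problem and $\NP$-intermediate subset sum problem.

\medskip\noindent
{\bf Keywords.}
Solvable groups, metabelian groups, elementary amenable groups, subset sum
problem, $\NP$-completeness.

\noindent
{\bf 2020 Mathematics Subject Classification.} 20F10, 20F16, 20F65, 68Q17.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Myasnikov, Nikolaev, and Ushakov~\cite{MNU} carried the subset sum and knapsack
problems over from the integers to arbitrary groups and asked how their
complexity depends on the group. The subject was developed further in,
among others, \cite{FNU,KLZ,GKLZ,FGLZ,GLZ,NU-branch}; the recent
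papers~\cite{Lohrey,Ushakov} deal with families of finite groups. For solvable
groups, the expected answer is modeled on the Milnor--Wolf theorem on growth:
the subset sum problem should be easy in virtually nilpotent groups and hard in
all others. Nikolaev and Ushakov~\cite{NU} proved this for polycyclic groups.
They conjectured it for finitely generated metabelian groups, and asked whether
it holds for all finitely generated solvable groups with polynomial time word
problem. As far as we know, both problems have remained open.

Here we solve both. We show that the subset sum problem is $\NP$-hard in every
finitely generated virtually solvable group that is not virtually nilpotent,
with no assumption on the word problem (Theorem~\ref{th:main}). Since the
Milnor--Wolf theorem holds for elementary amenable groups~\cite{Chou}, one would
expect the same of our result. We show that, on the contrary, it fails for
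these groups unless $\PP=\NP$ (Theorem~\ref{th:amenable}).

\subsection{Subset sum problem}\label{sub:ssp}

Throughout, elements of a finitely generated group $G$ are presented as words in
a fixed finite generating set, and the size of an input is its total length.

\medskip\noindent
{\bf The subset sum problem $\SSP(G)$:}
For words $g_1,\ldots,g_k,g$, determine whether the equation
\begin{equation}\label{eq:ssp}
g_1^{\varepsilon_1}\cdots g_k^{\varepsilon_k}=g
\end{equation}
has a solution in $G$ with all $\varepsilon_i\in\{0,1\}$.

\medskip
We also consider four related problems from~\cite{MNU}. The \emph{knapsack
problem} $\KP(G)$ allows arbitrary integers $\varepsilon_i\ge0$
in~\eqref{eq:ssp}. The \emph{submonoid membership problem} $\SMP(G)$ asks
whether $g$ is a product of the $g_i$, in any order and with repetitions. In the
bounded versions $\BKP(G)$ and $\BSMP(G)$, the input includes a unary bound on
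the exponents and on the number of factors, respectively. By rewriting
generators, $\NP$-hardness of any of these problems passes from a finitely
generated subgroup to the whole group; in particular, it does not depend on the
generating set.

The problem $\SSP(G)$ is in $\PP$ if $G$ is virtually nilpotent or
hyperbolic~\cite{MNU}. The solvable groups in which it is known to be
$\NP$-hard are, to our knowledge, those containing one of the following:
\begin{enumerate}[(a)]
\item a Baumslag--Solitar group $BS(1,q)$, $q\ge 2$, or one of several other
particular metabelian groups, such as $\MZ\wr\MZ$~\cite{MNU};
\item a lamplighter group $\MZ_p\wr\MZ$~\cite{MT,GKLZ};
\item a polycyclic group that is not virtually nilpotent~\cite{NU} (the first
example was given in~\cite{KLZ}).
\end{enumerate}
A search for good subgroups does not look promising in general. For instance,
there are solvable groups of exponential growth all of whose finitely generated
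metabelian subgroups are virtually abelian~\cite{LBMB}. Good \emph{quotients}
are available, by a theorem of Groves~\cite{Groves} that was applied to growth
problems in~\cite{Breuillard,BC}. However, hardness does not lift along
epimorphisms, as free groups show. An equality in the quotient holds in the
group only up to an error in the kernel. In~\cite{NU} the kernel is nilpotent
and the error is corrected by polynomially many commutators.

Our approach is to build instances that produce no error. Positive instances
have a solution in the free solvable group of a prescribed derived length, and
negative instances have no solution even in a lamplighter group. This gap is
obtained in Section~\ref{sec:free} by substituting a reduction into itself, once
for each term of the derived series. The construction is phrased in terms of
labeled acyclic graphs, as in the acyclic graph problem of~\cite{FNU}, and in
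Section~\ref{sec:lamplighter} we adapt the idea, also found in~\cite{FNU}, of
passing from graphs to subset sum by marking the vertices.

The elementary amenable group of Section~\ref{sec:amenable} is a limit of HNN
extensions, in the manner of the amenable lacunary hyperbolic groups of
Olshanskii, Osin, and Sapir~\cite{OOS}. The choice of relations is governed by
Ladner's delayed diagonalization~\cite{Ladner}. Lacunary hyperbolic groups with
fast word problem were constructed, for other purposes, in~\cite{Darbinyan}.

\subsection{Zero-one equation problem}\label{sub:zoe}

As in~\cite{NU}, our reduction starts from the following form of exact cover,
which is $\NP$-complete~\cite[Section~8.3]{DPV}.

\medskip\noindent
{\bf Zero-one equation problem ($\ZOE$):}
For an $m\times m$ matrix $A=(a_{ji})$ with entries in $\{0,1\}$, determine
whether some $x\in\{0,1\}^m$ satisfies $\sum_{i}a_{ji}x_i=1$ for all
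$j=1,\ldots,m$.

\medskip
A matrix with a zero row is a negative instance, so we may and do assume that
$A$ has no zero rows.

\section{Preliminary results in free groups}\label{sec:free}

We write $F(Y)$ for the free group on $Y$, and $H^{(0)}=H$,
$H^{(d+1)}=[H^{(d)},H^{(d)}]$ for the derived series of a group $H$. Words are
not assumed to be reduced, and $1$ stands for the empty word. A letter $y\in Y$
is \emph{solitary} in a word $w$ if $y$ and $y^{-1}$ together occur exactly once
in $w$.

A \emph{word graph} over $Y$ is a finite directed graph $\Gamma$ with vertices
$0,1,\ldots,n$, where $n\ge1$, in which every edge leads from a smaller vertex
to a larger one and has a label in $Y\cup Y^{-1}\cup\{1\}$. We call $0$ the
source and $n$ the sink. By $W(\Gamma)$ we denote the set of words read along
the paths from the source to the sink.

Given word graphs for sets $W_1,\ldots,W_s$, one immediately gets word graphs
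for the following sets.
\begin{itemize}
\item The product $W_1\cdots W_s$: identify the sink of each graph with the
source of the next. The empty product $\{1\}$ is given by one edge labeled $1$.
\item The union $W_1\cup\cdots\cup W_s$: place the graphs on disjoint intervals
of vertices, add a new source and a new sink, and join them to the old sources
and the old sinks, respectively, by $2s$ edges labeled $1$.
\item The set $W_1^{-1}$ of formal inverses: reverse the edges and the order of
the vertices, and invert the labels.
\end{itemize}

\begin{proposition}\label{pr:gap}
For every $d\ge0$ there is a polynomial time algorithm that, given an instance
$A$ of $\ZOE$, constructs an alphabet $Y_d$ and a word graph $\Gamma_d$ over
$Y_d$ with the following properties.
\begin{enumerate}[\rm(a)]
\item If $A$ is positive, then some word in $W(\Gamma_d)$ represents an element
of $F(Y_d)^{(d)}$.
\item If $A$ is negative, then every word in $W(\Gamma_d)$ has a solitary
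letter.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $d$. Let $Y_0=\{y\}$, and let $\Gamma_0$ be one edge labeled
$y$. Both properties are clear.

Suppose $\Gamma_d$ has been constructed. Put $S=\{(j,i)\mid a_{ji}=1\}$. For
each $(j,i)\in S$ take a copy $Y_{ji}$ of $Y_d$, these copies being pairwise
disjoint, and let $W_{ji}$ be the copy of $W(\Gamma_d)$ over $Y_{ji}$. Let
$Y_{d+1}$ be the union of all $Y_{ji}$. Use the operations above to build
$\Gamma_{d+1}$ with
\begin{equation}\label{eq:recursion}
W(\Gamma_{d+1})=
\prod_{i=1}^m\Biggl(\{1\}\cup\prod_{j:\,(j,i)\in S}W_{ji}\Biggr)\cdot
\prod_{j=1}^m\Biggl(\,\bigcup_{i:\,(j,i)\in S}W_{ji}^{-1}\Biggr).
\end{equation}
This graph consists of at most $2m^2$ copies of $\Gamma_d$ or its reverse, and
$O(m^2)$ other vertices and edges. For fixed $d$, the construction therefore
takes polynomial time.

To specify a word in~\eqref{eq:recursion}, one chooses a vector $x\in\{0,1\}^m$,
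where $x_i=0$ means that the $i$th factor of the first product is $1$, and a
column $\iota(j)$ with $(j,\iota(j))\in S$ for each row $j$. Put
\[
S^+=\{(j,i)\in S\mid x_i=1\},\qquad S^-=\{(j,\iota(j))\mid 1\le j\le m\}.
\]
The word is then a concatenation of blocks: one block from $W_{ji}$ for each
$(j,i)\in S^+$, and one block from $W_{ji}^{-1}$ for each $(j,i)\in S^-$. The
blocks are chosen independently. Note that $x$ is a solution for $A$ if and only
if $S^+$ has exactly one element in each row, that is, if and only if $S^+=S^-$
for some $\iota$.

Let $A$ be positive. Choose $x$ and $\iota$ with $S^+=S^-$. By induction, each
$W_{ji}$ contains a word $w_{ji}$ representing an element of
$H=F(Y_{d+1})^{(d)}$. Take $w_{ji}$ and $w_{ji}^{-1}$, for $(j,i)\in S^+$, as
the blocks. Their product is trivial in the abelian group $H/[H,H]$, so it lies
in $F(Y_{d+1})^{(d+1)}$.

Let $A$ be negative. Then $S^+\ne S^-$ for every choice of $x$ and $\iota$, so
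some pair $(j,i)$ belongs to exactly one of these sets. Hence exactly one block
is written in the alphabet $Y_{ji}$. By induction this block has a solitary
letter, and that letter is solitary in the whole word.
\end{proof}

\section{Affine images of solvable groups}\label{sec:affine}

For a field $K$, let $\Aff(K)$ be the group of maps $x\mapsto\alpha x+\beta$
with $\alpha\in K^\times$, $\beta\in K$. The only structure theory that we need
is the following theorem of Groves~\cite{Groves}, in the form given
in~\cite[Theorem~1.2 and Proposition~2.1]{BC}; see also~\cite{Breuillard} for a
proof.

\begin{theorem}[Groves]\label{th:groves}
If a finitely generated virtually solvable group is not virtually nilpotent,
then it has a subgroup $H$ of finite index and a homomorphism
$\psi:H\to\Aff(K)$, where $K$ is a global field, such that $\psi(H)$ is not
virtually nilpotent.
\end{theorem}

Let $F=F(a,t)$. We view $\MZ\wr\MZ$ as the set of pairs
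$(f,e)\in\MZ[z,z^{-1}]\times\MZ$ with multiplication
\[
(f,e)(f',e')=(f+z^ef',\,e+e').
\]
Let $(f_w,e_w)$ be the image of a word $w$ under the homomorphism
$F\to\MZ\wr\MZ$ given by $a\mapsto(1,0)$, $t\mapsto(0,1)$. Thus $e_w$ is the
exponent sum of $t$ in $w$, and the coefficients of $f_w$ are at most $|w|$ in
absolute value. Reducing $f_w$ modulo a prime $p$ gives the image of $w$ in the
lamplighter group $\MZ_p\wr\MZ$.

The next statement says that short relations between two suitable elements of a
solvable group also hold in a lamplighter group.

\begin{proposition}\label{pr:affine}
Let $G$ be a finitely generated virtually solvable group that is not virtually
nilpotent. There are elements $\bar a,\bar t\in G$ generating a solvable
subgroup, a prime $p$, and an integer $C\ge1$ with the following property. If
$L\ge1$ is an integer and $w$ is a word in $a,t$ with
$w(\bar a,\bar t^{\,CL})=1$ in $G$, then
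\begin{enumerate}[\rm(a)]
\item $e_w=0$;
\item if $|w|\le L$, then $w=1$ in $\MZ_p\wr\MZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $H$, $K$, $\psi$ from Theorem~\ref{th:groves}. After passing to a subgroup
of finite index, we may assume that $H$ is solvable. The group $\psi(H)$ is not
abelian, so it contains a nontrivial translation $\psi(\bar a)$. It is not
virtually abelian, so its image in $K^\times$ is infinite. This image is
finitely generated, so it contains an element $\tau$ of infinite order, which is
the linear part of some $\psi(\bar t)$. Conjugating in $\Aff(K)$, we arrange
that
\[
\psi(\bar a):x\mapsto x+1,\qquad \psi(\bar t):x\mapsto\tau x.
\]
Then, whatever the value of $C$, the element $\psi(w(\bar a,\bar t^{\,CL}))$ is
the map $x\mapsto\xi^{e_w}x+f_w(\xi)$, where $\xi=\tau^{CL}$. If it is the
identity, then $e_w=0$ and $f_w(\xi)=0$. This proves (a).

Suppose that $K$ has characteristic $p>0$, and put $C=1$. Since $\xi$ is not a
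root of unity, it is transcendental over the prime field. Hence $f_w(\xi)=0$
implies $f_w\equiv0\pmod p$, as required.

Suppose now that $K$ is a number field, and put $p=2$. By Kronecker's theorem,
there is an absolute value $\|\cdot\|$ on $K$, extending the ordinary or an
$\ell$-adic absolute value of $\MQ$, with $\|\tau\|>1$. Choose $C$ so that
$\|\tau\|^C\ge3$. Then $\|\xi\|\ge3^L>L^2+1$. Every integer $c$ with
$0<|c|\le L$ satisfies $1/L\le\|c\|\le L$. So if $|w|\le L$ and $f_w$ is nonzero
with highest term of degree $s$, then
\[
\|f_w(\xi)\|\ge\|\xi\|^s\left(\frac1L-\frac{L}{\|\xi\|-1}\right)>0.
\]
Therefore $f_w(\xi)=0$ implies $f_w=0$, and (b) follows.
\end{proof}

\section{$\SSP$ in lamplighter groups}\label{sec:lamplighter}

In this section we turn a word graph into an instance of the subset sum problem.
The instance is written in $F$ and is meant to be read in two groups at once.
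Paths in the graph give products that telescope already in $F$. Conversely,
every product that has the right value in $\MZ_p\wr\MZ$ comes from a path.

Let $\Gamma$ be a word graph over a finite alphabet $Y$ with vertices
$0,\ldots,n$. Introduce a new letter $\mu_v$ for each vertex $v$, and list the
letters of $Y\cup\{\mu_0,\ldots,\mu_n\}$ as $s_1,s_2,\ldots$. Define a
homomorphism $\varphi$ from the free group on these letters to $F$ by
\[
\varphi(s_\ell)=t^{(2n+1)\ell}\,a\,t^{-(2n+1)\ell}.
\]
Let $E_1,\ldots,E_k$ be the edges of $\Gamma$, listed in nondecreasing order of
their initial vertices. If $E_i$ leads from $u$ to $v$ and has label $\lambda$,
put
\begin{equation}\label{eq:instance}
h_i=t^{-u}\,\varphi(\mu_u^{-1}\lambda\,\mu_v)\,t^{v};
\qquad\mbox{also put}\qquad
h=\varphi(\mu_0^{-1}\mu_n)\,t^n.
\end{equation}
These words can be written down in time polynomial in the sizes of $\Gamma$
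and~$Y$. The exponent sum of $t$ is $v-u\ge1$ in $h_i$, and is $n$ in $h$.

\begin{proposition}\label{pr:complete}
If some word in $W(\Gamma)$ represents an element of $F(Y)^{(d)}$, then
$h_1^{\varepsilon_1}\cdots h_k^{\varepsilon_k}h^{-1}\in F^{(d)}$ for some
$\varepsilon_1,\ldots,\varepsilon_k\in\{0,1\}$.
\end{proposition}

\begin{proof}
Let $w$ be such a word, and let $\varepsilon_i=1$ exactly when $E_i$ lies on a
chosen path from $0$ to $n$ that reads $w$. The edges of the path appear in the
list $E_1,\ldots,E_k$ in the order in which they are traversed. Hence the
product telescopes:
\[
h_1^{\varepsilon_1}\cdots h_k^{\varepsilon_k}h^{-1}
=\varphi(\mu_0^{-1}w\,\mu_n)\,t^n\,h^{-1}
=\varphi(\mu_0)^{-1}\varphi(w)\,\varphi(\mu_0)\in F^{(d)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:sound}
Let $p$ be a prime, and suppose that $h_{i_1}\cdots h_{i_r}=h$ in $\MZ_p\wr\MZ$
for some sequence of indices $i_1,\ldots,i_r$. Then $E_{i_1},\ldots,E_{i_r}$ is
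a path from $0$ to $n$, and the word read along it has no solitary letter.
\end{proposition}

\begin{proof}
Let $E_{i_j}$ lead from $u_j$ to $v_j$ and have label $\lambda_j$. Comparing the
exponent sums of $t$, we get
\begin{equation}\label{eq:total}
\sum_{j=1}^r(v_j-u_j)=n.
\end{equation}
Therefore the numbers
\[
\delta_j=\sum_{l<j}(v_l-u_l)-u_j
\]
satisfy $|\delta_j|\le n$. For a word $w$ in the letters $s_\ell$, write
$\widehat w=f_{\varphi(w)}$, so that $\widehat s_\ell=z^{(2n+1)\ell}$. Comparing
the first coordinates, we get
\begin{equation}\label{eq:lamps}
\sum_{j=1}^r z^{\delta_j}\bigl(-\widehat\mu_{u_j}+\widehat\lambda_j
+\widehat\mu_{v_j}\bigr)\equiv-\widehat\mu_0+\widehat\mu_n\pmod p.
\end{equation}
Note that the monomials $z^\delta\,\widehat s_\ell$ with $|\delta|\le n$ are
distinct for distinct pairs $(\delta,\ell)$.

Fix $c\in\{0,\ldots,n-1\}$, and add up the coefficients of the monomials
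$\widehat\mu_0,\ldots,\widehat\mu_c$ on each side of~\eqref{eq:lamps}. The right
side gives $-1$. The $j$th summand on the left gives $-1$ if $\delta_j=0$ and
$u_j\le c<v_j$, and gives $0$ otherwise. So for every $c$ there is at least one
$j$ with $\delta_j=0$ and $u_j\le c<v_j$. It follows that
\[
\sum_{j:\,\delta_j=0}(v_j-u_j)\ge n.
\]
All summands in~\eqref{eq:total} are positive, so $\delta_j=0$ for all $j$. This
says that $u_1=0$ and $u_{j+1}=v_j$ for $j<r$, and then $v_r=n$
by~\eqref{eq:total}. Thus the edges form a path from $0$ to $n$.

Since all $\delta_j$ vanish, for $y\in Y$ the coefficient of $\widehat y$ on the
left side of~\eqref{eq:lamps} is the exponent sum of $y$ in
$\lambda_1\cdots\lambda_r$. This exponent sum is therefore divisible by $p$, and
$y$ is not solitary.
\end{proof}

\section{$\SSP$ in solvable groups}\label{sec:solvable}

We are ready to prove the main result.

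\begin{theorem}\label{th:main}
Let $G$ be a finitely generated virtually solvable group that is not virtually
nilpotent. There is a polynomial time algorithm that transforms an instance $A$
of $\ZOE$ into words $g_1,\ldots,g_k,g$ in the generators of $G$ so that
\begin{enumerate}[\rm(a)]
\item if $A$ is positive, then
$g=g_1^{\varepsilon_1}\cdots g_k^{\varepsilon_k}$ in $G$ for some
$\varepsilon_i\in\{0,1\}$;
\item if $A$ is negative, then $g$ does not belong to the submonoid of $G$
generated by $g_1,\ldots,g_k$.
\end{enumerate}
In particular, $\SSP(G)$, $\KP(G)$, $\BKP(G)$, $\SMP(G)$, and $\BSMP(G)$ are all
$\NP$-hard.
\end{theorem}

\begin{proof}
Take $\bar a$, $\bar t$, $p$, $C$ from Proposition~\ref{pr:affine}, and let $d$
be the derived length of $\langle\bar a,\bar t\rangle$. Fix words representing
$\bar a$ and $\bar t$. None of these data depend on $A$.

Given $A$, construct the word graph $\Gamma=\Gamma_d$ of
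Proposition~\ref{pr:gap}. Let $0,\ldots,n$ be its vertices, and let
$h_1,\ldots,h_k,h$ be the words~\eqref{eq:instance}. Put
\[
L=(n+1)\max\{|h_1|,\ldots,|h_k|,|h|\},
\]
and output
\[
g_i=h_i(\bar a,\bar t^{\,CL}),\quad i=1,\ldots,k,
\qquad g=h(\bar a,\bar t^{\,CL}).
\]
Since $L$ is polynomially bounded in the size of $A$, this takes polynomial
time.

Let $A$ be positive. By Propositions~\ref{pr:gap} and~\ref{pr:complete}, we have
$h_1^{\varepsilon_1}\cdots h_k^{\varepsilon_k}h^{-1}\in F^{(d)}$ for some
$\varepsilon_i\in\{0,1\}$. Every homomorphism
$F\to\langle\bar a,\bar t\rangle$ is trivial on $F^{(d)}$, which proves~(a).

Now suppose that $g_{i_1}\cdots g_{i_r}=g$ in $G$, and put
$w=h_{i_1}\cdots h_{i_r}h^{-1}$. By Proposition~\ref{pr:affine}(a), $e_w=0$. The
exponent sum of $t$ is positive in each $h_i$ and equals $n$ in $h$, so $r\le n$
and $|w|\le L$. By Proposition~\ref{pr:affine}(b), $w=1$ in $\MZ_p\wr\MZ$. By
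Proposition~\ref{pr:sound}, some word in $W(\Gamma)$ has no solitary letter.
Hence $A$ is positive, by Proposition~\ref{pr:gap}(b). This proves (b).

Finally, use $k$ as the bound in $\BKP(G)$ and $\BSMP(G)$. Then for each of the
five problems, the output is a positive instance in case (a) and a negative
instance in case (b).
\end{proof}

The following corollary confirms the conjecture and answers the question on
solvable groups posed in~\cite[Section~6]{NU}.

\begin{corollary}\label{co:dichotomy}
Let $G$ be a finitely generated virtually solvable group with polynomial time
word problem; for example, $G$ may be any finitely generated metabelian group or
solvable linear group. Then $\SSP(G)$ is in $\PP$ when $G$ is virtually
nilpotent, and is $\NP$-complete in all other cases.
\end{corollary}

\begin{proof}
The virtually nilpotent case is~\cite[Theorem~3.3]{MNU}. In the other case,
$\SSP(G)$ is $\NP$-hard by Theorem~\ref{th:main}, and it is in $\NP$ because a
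solution of~\eqref{eq:ssp} can be verified in polynomial time. As for the
examples, finitely generated linear groups have logspace word problem over any
field~\cite{LZ,Simon}, and every finitely generated metabelian group embeds in a
direct product of finitely many linear groups~\cite{Wehrfritz}.
\end{proof}

\section{$\SSP$ in elementary amenable groups}\label{sec:amenable}

In this section we show that Theorem~\ref{th:main} breaks down already for
(locally nilpotent)-by-cyclic groups. The example is a limit of groups that
alternately are virtually free, and so have easy subset sum problem, and contain
a solvable subgroup of exponential growth, and so have a hard one. We pass from
one group to the next by means of integer matrices and congruences, which keeps
the word problem of the limit under control.

A \emph{window} of width $n\ge1$ is a group $B$ with generators $b_1,\ldots,b_n$
such that the subgroups
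\[
B^-=\langle b_1,\ldots,b_{n-1}\rangle,\qquad B^+=\langle b_2,\ldots,b_n\rangle
\]
are finite and the shift $b_j\mapsto b_{j+1}$ extends to an isomorphism
$B^-\to B^+$. The HNN extension
\[
H(B)=\langle B,t\mid tb_jt^{-1}=b_{j+1},\ 1\le j<n\rangle
\]
is generated by $a=b_1$ and $t$, and we always regard it as a quotient of
$F(a,t)$. A \emph{list} for $B$ is a finite set of words in $b_1,\ldots,b_{n-1}$
that represent all elements of $B^-$. It has \emph{size at most $r$} if it
consists of at most $r$ words, each of length at most $r$. We say that an
epimorphism taking generators to generators is \emph{$R$-faithful} if no
nontrivial element of length at most $R$ lies in its kernel.

\begin{lemma}\label{le:britton}
Let $B$ be a window of width $n$ with a list of size at most $r$.
\begin{enumerate}[\rm(a)]
\item Given $n$, the list, and a word $w$ in $a,t$ of length at most $\ell$, one
can decide whether $w=1$ in $H(B)$ in time polynomial in $n+r+\ell$, using an
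oracle that tells whether a word in $b_1,\ldots,b_n$ of length at most
$(\ell+1)(r+1)$ is trivial in $B$. The algorithm does not otherwise depend
on~$B$.
\item If $B\to B'$ is an $(r+1)^2$-faithful epimorphism, then $B'$ is a window
with the same list, and the induced epimorphism $H(B)\to H(B')$ is $r$-faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) View $w$ as a word in $b_1,\ldots,b_n,t$. If it has a subword $tut^{-1}$,
where $u$ is a word in the $b_j$ that is equal in $B$ to a word $u'$ of the
list, replace this subword by the shift of $u'$. If it has a subword $t^{-1}ut$,
where $u$ is equal in $B$ to the shift of a word $u'$ of the list, replace this
subword by $u'$. Repeat as long as possible. Each replacement removes two
letters $t^{\pm1}$ and inserts at most $r$ letters $b_j^{\pm 1}$. So there are
at most $\ell/2$ replacements, the word never gets longer than $\ell(r+1)$, and
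each comparison is a query of length at most $\ell(r+1)+r$. By Britton's
lemma~\cite[Chapter~IV]{LS}, $w=1$ if and only if the final word contains no
$t^{\pm1}$ and is trivial in $B$.

(b) The elements of $B^-$ and $B^+$ have length at most $r$, so both subgroups
map injectively to $B'$. Hence $B'$ is a window with the same list. On a word of
length at most $r$, the algorithm of (a) gets the same answers from the oracles
for $B$ and for $B'$, so it returns the same result.
\end{proof}

Call a window $B$ of width $n$ \emph{split} if $B$ is a finite $3$-group,
$b_n\ne1$, and there are retractions $B\to B^-$ and $B\to B^+$ that send $b_n$
and $b_1$, respectively, to $1$. For example, a cyclic group of order $3$ is a
split window of width $1$. If $B=\langle b_1,\ldots,b_n\mid\mathcal R\rangle$ is
a split window, put
\[
V(B)=\langle b_1,\ldots,b_{n+1}\mid
\mathcal R(b_1,\ldots,b_n),\ \mathcal R(b_2,\ldots,b_{n+1})\rangle .
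\]
This is the free product of two copies of $B$ amalgamated along $B^+\cong B^-$.
It is a window of width $n+1$, and $V(B)^-$, $V(B)^+$ are these two copies.
Eliminating $b_{n+1}=tb_nt^{-1}$ shows that $H(V(B))=H(B)$.

\begin{lemma}\label{le:matrices}
Given the multiplication table of a split window $B$ of width $n$ and its
generators, one can compute representations $\rho$ and $\sigma$ of $V=V(B)$ by
integer matrices such that
\begin{enumerate}[\rm(a)]
\item $\rho$ is faithful;
\item $\sigma(V)$ is virtually solvable and not virtually nilpotent;
\item if $q,q'>1$ are powers of $3$, then the image of $V$ under
$(\rho\bmod q,\ \sigma\bmod q')$ is a split window of width $n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define homomorphisms $\pi_1,\pi_2:V\to B$ by
\[
\pi_1:(b_1,\ldots,b_{n+1})\mapsto(b_1,\ldots,b_n,1),\qquad
\pi_2:(b_1,\ldots,b_{n+1})\mapsto(1,b_1,\ldots,b_n).
\]
They are well defined. Indeed, the retractions show that the tuples
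$(b_1,\ldots,b_{n-1},1)$ and $(1,b_2,\ldots,b_n)$ satisfy $\mathcal R$, and
hence so do their shifts $(b_2,\ldots,b_n,1)$ and $(1,b_1,\ldots,b_{n-1})$.

The normal subgroup $\Phi=\ker\pi_1\cap\ker\pi_2$ has index a power of $3$ and
meets $V^-$ and $V^+$ trivially. So $\Phi$ is free of finite rank~\cite{Serre}.
Since $b_n\ne1$ is killed by the retraction onto $B^-$, we have $B^-\ne B$, and
so $|B|\ge3|B^-|$. Therefore the Euler characteristic $2/|B|-1/|B^-|$ of $V$ is
negative, and $\Phi$ has rank at least~$2$. The Reidemeister--Schreier method,
followed by a search through Tietze transformations, yields a free basis
$y_1,y_2,\ldots$ of $\Phi$ and a way to rewrite elements of $\Phi$ in this
basis.

The matrices
$P=\left(\begin{smallmatrix}1&3\\0&1\end{smallmatrix}\right)$ and
$Q=\left(\begin{smallmatrix}1&0\\3&1\end{smallmatrix}\right)$
generate a free group of rank $2$, so $\rho_0(y_j)=P^jQP^{-j}$ defines a
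faithful representation $\rho_0:\Phi\to\SL_2(\MZ)$. Define
$\sigma_0:\Phi\to\SL_3(\MZ)$ by
\[
\sigma_0(y_1)=\begin{pmatrix}1&3&0\\3&10&0\\0&0&1\end{pmatrix},\qquad
\sigma_0(y_2)=\begin{pmatrix}1&0&3\\0&1&0\\0&0&1\end{pmatrix},\qquad
\sigma_0(y_j)=I\ \mbox{ for } j>2.
\]
The group $\sigma_0(\Phi)$ is a group of affine maps of $\MZ^2$ generated by a
nontrivial translation and a linear map none of whose eigenvalues is a root of
unity. So it is metabelian and not virtually nilpotent. Both $\rho_0$ and
$\sigma_0$ are trivial modulo $3$.

Let $\rho$ and $\sigma$ be the representations of $V$ induced from $\rho_0$ and
$\sigma_0$. Their matrices are block monomial, with invertible blocks arranged
according to the action of $V$ on $V/\Phi$. For $y\in\Phi$ they are block
diagonal, with blocks $\rho_0(x^{-1}yx)$ and $\sigma_0(x^{-1}yx)$, respectively,
where $x$ runs through a transversal containing $1$. This gives (a). It also
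shows that $\sigma(\Phi)$ is metabelian and maps onto $\sigma_0(\Phi)$, which
gives (b).

Let $\Psi$ be the kernel of $(\rho\bmod q,\ \sigma\bmod q')$. The positions of
the nonzero blocks are visible modulo $q$, so $\Psi\le\Phi$. Since $\rho(\Phi)$
and $\sigma(\Phi)$ are trivial modulo~$3$, the group $\Phi/\Psi$ is a finite
$3$-group, and hence so is $V/\Psi$. The subgroups $V^\pm$ embed in $V/\Psi$, so
$V/\Psi$ is a window with $b_{n+1}\ne1$. Finally, $\pi_1$ and $\pi_2$ factor
through $V/\Psi$ and, after identifying $B$ with $V^-$ and with $V^+$,
respectively, give the required retractions.
\end{proof}

\begin{remark}\label{re:modulus}
Put $q(r)=3^{2r(r+1)^2}$. Suppose a group is generated by integer matrices of
dimension at most $r$ such that these matrices and their inverses have entries
at most $2^r$ in absolute value. The entries of a product of at most $R=(r+1)^2$
such matrices are bounded by $(r2^r)^R\le4^{rR}<q(r)-1$. Hence reduction modulo
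$q(r)$ is $(r+1)^2$-faithful on this group.
\end{remark}

\begin{theorem}\label{th:amenable}
Suppose $\PP\ne\NP$. Then there is a $2$-generated group $G$, an extension of a
locally finite $3$-group by $\MZ$, such that
\begin{enumerate}[\rm(a)]
\item the word problem of $G$ is in $\PP$, and so $\SSP(G)\in\NP$;
\item $\SSP(G)$ is not $\NP$-hard, even under polynomial time Turing reductions;
\item $\SSP(G)\notin\PP$.
\end{enumerate}
In particular, $G$ is elementary amenable and not virtually nilpotent.
\end{theorem}

\begin{proof}
Let $M_1,M_2,\ldots$ be an effective enumeration of the clocked polynomial time
oracle Turing machines. We describe one infinite computation, which proceeds in
rounds $n=1,2,\ldots$. At the start of round $n$ it holds a split window $B_n$
of width $n$, given by matrices over residue rings of $\MZ$, and a list for
$B_n$. We begin with the cyclic group $B_1$ of order $3$ generated by
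$P\bmod 9$. Generating matrices are always stored together with their inverses,
and no generators or lists are ever erased. A unary counter records the total
time spent in Steps 1 and 3 of all rounds. Round $n$ is as follows.

\begin{enumerate}[\bf 1.]
\item By exhaustive search, find an instance $A_n$ of $\ZOE$ on which $M_n$ with
oracle $\SSP(H(B_n))$ answers incorrectly, and write down the queries that it
makes on $A_n$. Then compute the multiplication table of $B_n$, a list for
$V_n=V(B_n)$, and the representations $\rho,\sigma$ of $V_n$ from
Lemma~\ref{le:matrices}. Let $r_n$ be the value of the counter at the end of
this step.
\item Write down the generators of the image $\Lambda_n$ of $V_n$ under
$(\rho\bmod q(r_n),\ \sigma)$.
\item By exhaustive search, find and write down an instance $I_n$ of
$\SSP(H(\Lambda_n))$ on which $M_n$ with the empty oracle answers incorrectly.
Let $r_n'$ be the value of the counter at the end of this step.
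\item Write down the generators of the image $B_{n+1}$ of $V_n$ under
$(\rho\bmod q(r_n),\ \sigma\bmod q(r_n'))$.
\end{enumerate}

We first check that the computation is well defined. Everything written in
Step~1 has size at most $r_n<r_n'$. By Remark~\ref{re:modulus} and faithfulness
of $\rho$, the map $V_n\to\Lambda_n$ is $(r_n+1)^2$-faithful. By the same remark
applied to $\sigma$, the map $\Lambda_n\to B_{n+1}$ is $(r_n'+1)^2$-faithful. By
Lemma~\ref{le:britton}(b), $\Lambda_n$ and $B_{n+1}$ are windows, the list for
$V_n$ is a list for both, and the epimorphisms
\begin{equation}\label{eq:chain}
H(B_n)=H(V_n)\longrightarrow H(\Lambda_n)\longrightarrow H(B_{n+1})
\end{equation}
are $r_n$-faithful and $r_n'$-faithful, respectively. The window $B_{n+1}$ is
split by Lemma~\ref{le:matrices}(c).

By Lemma~\ref{le:britton}(a), the groups in~\eqref{eq:chain} have decidable word
problem, uniformly in their descriptions. So the two searches can be carried
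out, and we only have to show that they succeed. The group $H(B_n)$ is an HNN
extension of a finite group, so it is virtually free, and
$\SSP(H(B_n))\in\PP$ by~\cite{MNU}. Since $\ZOE\notin\PP$, the instance $A_n$
exists. The group $\Lambda_n$ is contained in the direct product of a finite
group and $\sigma(V_n)$, and maps onto $\sigma(V_n)$. So it is virtually
solvable and not virtually nilpotent. By Theorem~\ref{th:main}, the subset sum
problem is $\NP$-hard in $\Lambda_n$, and therefore in $H(\Lambda_n)$. Thus it
is not in $\PP$, and the instance $I_n$ exists.

Let $G$ be the direct limit of the epimorphisms~\eqref{eq:chain}. Since
$r_1<r_1'<r_2<r_2'<\cdots$, we have:
\begin{equation}\label{eq:faithful}
H(B_n)\to G\ \mbox{ is $r_n$-faithful},\qquad
H(\Lambda_n)\to G\ \mbox{ is $r_n'$-faithful}.
\end{equation}
All relations of $G$ have zero exponent sum in $t$, so the quotient of $G$ by
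the normal subgroup $T=\langle t^jat^{-j}\mid j\in\MZ\rangle$ is $\MZ$. Any
finitely many of the generators of $T$ are conjugated by a power of $t$ into the
image of some $B_n$. Hence $T$ is a locally finite $3$-group.

(a) Given a word $w$ of length $\ell\ge 1$, run the computation until the
counter reaches $\ell$. By then Steps 2 and 4 have been performed fewer than
$\ell$ times, each time with the counter below $\ell$. Each of them amounts to
reducing matrices of size at most $\ell$ modulo a number with $O(\ell^3)$
digits. So the whole run takes time bounded by a fixed polynomial in $\ell$. It
stops during Step 1 or Step 3 of some round $n\le\ell$. Put $B=B_n$ in the first
case and $B=\Lambda_n$ in the second. Then $r_n\ge\ell$ or $r_n'\ge\ell$,
respectively, so by~\eqref{eq:faithful} we have $w=1$ in $G$ if and only if
$w=1$ in $H(B)$. The matrices generating $B$ and a list for $B$ have already
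been written down, so their sizes are polynomial in $\ell$. Now apply
Lemma~\ref{le:britton}(a) and answer its queries by multiplying matrices. This
decides whether $w=1$ in polynomial time.

(b), (c) The answer to an instance of the subset sum problem of size at most $r$
depends only on which words of length at most $r$ are trivial. Hence,
by~\eqref{eq:faithful}, the queries of $M_n$ on $A_n$ have the same answers in
$H(B_n)$ and in $G$, and $I_n$ has the same answer in $H(\Lambda_n)$ and in $G$.
So for every $n$, the machine $M_n$ with oracle $\SSP(G)$ fails to decide
$\ZOE$, and $M_n$ with the empty oracle fails to decide $\SSP(G)$.

Finally, $G$ is not virtually nilpotent, by (c) and~\cite[Theorem~3.3]{MNU}.
\end{proof}

The hypothesis of Theorem~\ref{th:amenable} cannot be dropped. If $\PP=\NP$,
then every problem that has both positive and negative instances is $\NP$-hard.
We obtain the following.

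\begin{corollary}
The subset sum problem is $\NP$-hard in every finitely generated elementary
amenable group that is not virtually nilpotent if and only if $\PP=\NP$.
\end{corollary}

\section{Open questions}\label{sec:questions}

The subset sum problem in the group of Theorem~\ref{th:amenable} is not
$\NP$-hard, but it is not easy either. This leaves room for a weaker dichotomy.

\medskip\noindent{\bf Question.}
Assume $\PP\ne\NP$. Can a finitely generated amenable group that is not
virtually nilpotent have subset sum problem in $\PP$?

\medskip
The construction in Section~\ref{sec:amenable} uses finite subgroups and
infinitely many relations in an essential way.

\medskip\noindent{\bf Question.}
Does Theorem~\ref{th:main} hold for elementary amenable groups that are finitely
presented? Does it hold for those that are torsion-free?

\medskip
Lastly, the reduction of Theorem~\ref{th:main} turns an $m\times m$ matrix into
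an instance of size $m^{O(d)}$, where $d$ is the derived length. We do not know
whether the dependence of the exponent on $d$ is necessary.

\medskip\noindent{\bf Question.}
Is there an absolute constant $c$ such that, for every group $G$ as in
Theorem~\ref{th:main}, the problem $\ZOE$ reduces to $\SSP(G)$ in time $O(m^c)$?

\end{document}
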